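\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cac}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Young equations with power type coefficients]
{A short existence proof for Young equations\\ with power type coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the equation $dy_t=\si(y_t)\,dx_t$, driven by a $\ga$-H\"older
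signal with $\ga>1/2$, for a coefficient modeled on $|\xi|^\ka$, $0<\ka<1$.
The multidimensional existence theorem of Le\'on, Nualart and Tindel is deduced
from one elementary inequality,
$|y_t-y_s|\le K(|y_s|\vee|y_t|)^\ka|t-s|^\ga$. The proof needs no roughness of
the signal, no lower bound on $\si$ and no relation between $\ga$ and $\ka$.
When $\ga+\ka>1$, it also shows that the equation holds in the ordinary Young
sense on the whole time interval. The one-dimensional theorem of the same authors
follows from the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fix a horizon $T>0$, an exponent $\ga\in(1/2,1)$ and a signal
$x\in\cac^\ga([0,T];\R^d)$. Given $a\in\R^m$ and vector fields
$\si^1,\dots,\si^d$ on $\R^m$, we are interested in the equation
\begin{equation}\label{eq:main}
y_t=a+\sum_{j=1}^d\int_0^t\si^j(y_u)\,dx^j_u,\qquad t\in[0,T].
\end{equation}
For $\ka$-H\"older coefficients with $\ga(1+\ka)>1$, Young's integral \cite{Yo}
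gives a meaning to \eqref{eq:main}, and solutions exist \cite{Ly}.

Le\'on, Nualart and Tindel \cite{LNT} went below this threshold for coefficients
behaving like $|\xi|^\ka$. Their main result \cite[Theorem 4.13]{LNT} states that
the solution issued from $a\ne0$, stopped when it reaches the origin, is
$\ga$-H\"older on all of $[0,T]$ and solves \eqref{eq:main} in the sense of
suitable Riemann sums. The guiding idea, which they take from the work of Mytnik,
Perkins and Sturm on stochastic heat equations \cite{MPS}, is that a solution is
more regular where it is small. To implement it, they cut the path at the
successive exit times from two interlaced families of dyadic annuli. The gaps
between these times are bounded from below, and then from above by means of a
second order expansion and a roughness assumption on $x$. Finally the increments
are summed over the gaps, which requires $\ga+\ka>1$. Chakraborty and Tindel
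\cite{CT} extended this scheme to rough paths. We know of no other proof.

Our observation is that the increments need not be summed at all. Consider two
instants $s,t$ with $r:=|y_s|\ge|y_t|$, and set $h=|t-s|$. We want to bound
$|y_t-y_s|$ by a multiple of $r^\ka h^\ga$, and there are two regimes.

\noindent\textit{(i)}
If $r^{1-\ka}\lesssim h^\ga$, the trivial bound $|y_t-y_s|\le2r$ is enough.

\noindent\textit{(ii)}
Otherwise $h$ is short enough for the usual Young estimate to close, as long as
$|y|$ remains comparable to $r$. The path may well leave this region between $s$
and $t$. But it suffices to follow it from $s$ until it has moved by a
\emph{quarter} of $|y_t-y_s|$, and up to then it stays within $r/2$ of $y_s$.

The local estimate used in (ii) is the classical absorption argument, which
appears on dyadic annuli in \cite[Proposition 4.6(i)]{LNT}. Pairing a small scale
estimate with a size bound at large scales is also a familiar device, both in
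boundary regularity for elliptic equations and in a priori bounds for damped rough
equations \cite{BCMW,CG}. Our contribution is to combine the two so that they
replace the whole analysis of exit times. No result of \cite{LNT,CT} is used in
our proofs. We proceed in three steps.

\noindent\textbf{(1)}
Proposition \ref{prop:key} establishes the bound just described. It implies that
$|y|^{1-\ka}$ is $\ga$-H\"older, so that $\si(y)$ is more regular than the
exponent $\ka\ga$ suggests.

\noindent\textbf{(2)}
Theorem \ref{thm:main} recovers \cite[Theorem 4.13]{LNT} for every
$x\in\cac^\ga$ and every $\ka\in(0,1)$. In the range $\ga+\ka>1$ treated in
\cite{LNT}, no special notion of integral turns out to be needed.

\noindent\textbf{(3)}
Theorem \ref{thm:one} recovers the other existence result of \cite{LNT}, on the
Lamperti solution in dimension one, under a weaker integrability condition.

Section \ref{sec:young} contains the classical facts we rely on and our assumption
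on $\si$. The main theorem is proved in Section \ref{sec:multi}. Section
\ref{sec:one} is a complement on dimension one, and Section \ref{sec:fbm} applies
the results to fractional Brownian motion.

\medskip
\noindent\textbf{Notations:}
We write $\delta f_{st}=f_t-f_s$, and $\|f\|_{\beta,I}$ for the $\beta$-H\"older
seminorm of $f$ on an interval $I$, which is omitted if $I=[0,T]$. The vector
fields are the columns of a matrix $\si$, and $|\cdot|$ is the Euclidean norm on
vectors and matrices. For a partition $\pi=\{t_i\}$ we set
$S_\pi=\sum_i\si(y_{t_i})\,\delta x_{t_it_{i+1}}$. The relation $A\lesssim B$ means
$A\le CB$ for a constant $C$ independent of the time variables. Statements of
\cite{LNT} are numbered as in the arXiv version.

\section{Young's integral and power type coefficients}\label{sec:young}

This section gathers everything that is needed for the main theorem.

\subsection{Elements of Young integration}
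We use two classical results.

\noindent\textbf{(Y1)} \emph{Young's inequality} \cite{Yo}.
Let $I\subset[0,T]$ be a compact interval and $g\in\cac^\beta(I)$, with
$\beta+\ga>1$. For $s<t$ in $I$, the Riemann sums of $g$ against $x$ on $[s,t]$
converge as the mesh tends to $0$. The limit $\int_s^tg\,dx$ is additive and
continuous in $(s,t)$, and
\begin{equation}\label{eq:young}
\Big|\int_s^t g_u\,dx_u-g_s\,\delta x_{st}\Big|
\le c_{\beta+\ga}\,\|g\|_{\beta,I}\,\|x\|_\ga\,|t-s|^{\beta+\ga},
\end{equation}
where $c_{\beta+\ga}$ depends only on $\beta+\ga$. We put $c=c_{2\ga}\vee2$.

\noindent\textbf{(Y2)} \emph{Existence for Lipschitz coefficients}
(\cite{Ly}, \cite[Theorem 10.14]{FV}).
If $V:\R^m\to\R^{m\times d}$ is bounded and Lipschitz, $s\in[0,T)$ and $b\in\R^m$,
there exists $z\in\cac^\ga([s,T];\R^m)$ such that $z_t=b+\int_s^tV(z_u)\,dx_u$ for
all $t\in[s,T]$.

\subsection{Assumption on the coefficient}
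The following condition is in force throughout.

\begin{hypothesis}\label{hyp:sigma}
We have $\si(0)=0$, and there are $\ka\in(0,1)$ and $N>0$ such that
\begin{equation}\label{eq:sigma}
|\si(\xi)-\si(\zeta)|\le N|\xi|^{\ka-1}|\xi-\zeta|
\qquad\text{whenever } \xi\ne0 \text{ and } |\zeta|\le|\xi|.
\end{equation}
\end{hypothesis}

In particular $|\si(\xi)|\le N|\xi|^\ka$, and for each $\rho>0$ the function $\si$
is Lipschitz with constant $N\rho^{\ka-1}$ on $\{|\xi|\ge\rho\}$.

\begin{remark}\label{rem:hyp}
Hypothesis 2.1 of \cite{LNT} asks that $\si(0)=0$ and that
$|\si(\xi)-\si(\zeta)|$ be at most a constant times
$\big||\xi|^\ka-|\zeta|^\ka\big|$. This implies \eqref{eq:sigma}. Indeed, for
$p\in(0,1)$, $r>0$ and $0\le\rho\le r$ we have $\rho^p\ge\rho\,r^{p-1}$, that is,
\begin{equation}\label{eq:power}
r^p-\rho^p\le r^{p-1}(r-\rho).
\end{equation}
\end{remark}

\section{Multidimensional differential equations}\label{sec:multi}

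We first estimate an arbitrary solution, and then construct one. Let
$J\subset[0,T]$ be an interval. A continuous path $y:J\to\R^m$ is called a
\emph{solution away from the origin} if, on each compact interval $I\subset J$
where $y$ has no zero, we have $y\in\cac^\ga(I)$ and
\[
\delta y_{st}=\int_s^t\si(y_u)\,dx_u,\qquad s<t\text{ in }I.
\]
These are Young integrals, because $\si(y)\in\cac^\ga(I)$ and $2\ga>1$.

\subsection{Regularity estimates}
The next proposition is the heart of the matter.

\begin{proposition}\label{prop:key}
Let $y$ be a solution away from the origin on $J$, and set $K=8cN\|x\|_\ga$. Then
\begin{equation}\label{eq:key}
|\delta y_{st}|\le K\,\big(|y_s|\vee|y_t|\big)^\ka\,|t-s|^\ga,\qquad s,t\in J.
\end{equation}
\end{proposition}

\begin{proof}
We do not order $s$ and $t$, so we may assume that $r:=|y_s|\ge|y_t|$, and also
that $y_s\ne y_t$. Put $h=|t-s|$ and $M=N\|x\|_\ga$. Note that
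$0<|\delta y_{st}|\le2r$.

\noindent\emph{Case 1: $r^{1-\ka}\le4cMh^\ga$.}
Then $|\delta y_{st}|\le2r^\ka r^{1-\ka}\le Kr^\ka h^\ga$.

\noindent\emph{Case 2: $r^{1-\ka}>4cMh^\ga$.}
Moving from $s$ towards $t$, let $u$ be the first instant at which
$|y_u-y_s|=\frac14|\delta y_{st}|$. Let $I$ be the closed interval with endpoints
$s$ and $u$. On $I$ we have $|y-y_s|\le r/2$, hence $r/2\le|y|\le3r/2$. Therefore
$\|y\|_{\ga,I}$ is finite, and Hypothesis \ref{hyp:sigma} gives
\[
\sup_I|\si(y)|\le2Nr^\ka,\qquad
\|\si(y)\|_{\ga,I}\le2Nr^{\ka-1}\|y\|_{\ga,I}.
\]
We apply \eqref{eq:young} on the subintervals of $I$, whose length is at most $h$,
and obtain
\[
\|y\|_{\ga,I}\le2Mr^\ka+2cMr^{\ka-1}h^\ga\,\|y\|_{\ga,I}
\le2Mr^\ka+\tfrac12\|y\|_{\ga,I}.
\]
Thus $\|y\|_{\ga,I}\le4Mr^\ka$. Since $c\ge2$, we conclude that
$|\delta y_{st}|=4|\delta y_{su}|\le16Mr^\ka h^\ga\le Kr^\ka h^\ga$.
\end{proof}

We now read off the regularity of $y$ and of $\si(y)$. Only the value $\eta=0$ of
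the parameter below is needed for the main theorem.

\begin{corollary}\label{cor:reg}
Let $y$ be a solution away from the origin on $J$.

\noindent\emph{(i)}
The path $|y|^{1-\ka}$ is $\ga$-H\"older on $J$ with constant $K$, and $y$ is
bounded and $\ga$-H\"older on $J$.

\noindent\emph{(ii)}
Let $\eta\ge0$ and $\beta_\eta=\ga\min\{1,\frac{\ka+\eta}{1-\ka}\}$. For all
$s,t\in J$ such that $y_s,y_t$ are not both zero,
\begin{equation}\label{eq:reg-sigma}
|\si(y_t)-\si(y_s)|\lesssim\big(|y_s|\vee|y_t|\big)^{-\eta}\,|t-s|^{\beta_\eta}.
\end{equation}
Moreover, $\beta_\eta+\ga>1$ as soon as $\ga(1+\eta)+\ka>1$.
\end{corollary}

\begin{proof}
Let $r=|y_s|\vee|y_t|>0$ and $h=|t-s|$. By \eqref{eq:power} with $p=1-\ka$ and by
\eqref{eq:key},
\[
\big||y_t|^{1-\ka}-|y_s|^{1-\ka}\big|\le r^{-\ka}|\delta y_{st}|\le Kh^\ga.
\]
Hence $y$ is bounded, and then \eqref{eq:key} shows that it is $\ga$-H\"older.

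For (ii), set $\theta=\beta_\eta/\ga\in(0,1]$. We use \eqref{eq:sigma} and
interpolate between $|\delta y_{st}|\le2r$ and \eqref{eq:key}:
\[
|\si(y_t)-\si(y_s)|\le Nr^{\ka-1}(2r)^{1-\theta}(Kr^\ka h^\ga)^\theta
\le2NK^\theta\,r^{\ka-\theta(1-\ka)}\,h^{\beta_\eta}.
\]
This yields \eqref{eq:reg-sigma}, since $\ka-\theta(1-\ka)\ge-\eta$ and $r$ is
bounded. The last claim follows from
$\beta_\eta+\ga=\min\{2\ga,\frac{\ga(1+\eta)}{1-\ka}\}$.
\end{proof}

\subsection{Existence of a solution}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\ga\in(1/2,1)$, $x\in\cac^\ga([0,T];\R^d)$ and $a\ne0$, and assume Hypothesis
\ref{hyp:sigma}. There exists $y\in\cac^\ga([0,T];\R^m)$, with $y_0=a$, for which
one of the following holds.

\noindent\emph{(A)}
The path $y$ has no zero and solves \eqref{eq:main} on $[0,T]$ in Young's sense.

\noindent\emph{(B)}
There is $\tau\in(0,T]$ such that $y\ne0$ on $[0,\tau)$ and $y=0$ on $[\tau,T]$.
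The path $y$ solves \eqref{eq:main} in Young's sense on $[0,t]$ for every
$t<\tau$, and across $\tau$ in the following sense. There is $c_x>0$ such that,
for $0\le s<\tau\le t\le T$ and all small $\ep>0$,
\begin{equation}\label{eq:riemann}
|\delta y_{st}-S_\pi|\le\ep
\end{equation}
for every partition $\pi$ of $[s,t]$ which has $v=\tau-c_x\ep^{1/\ga}$ and $\tau$
as consecutive points and is fine enough on $[s,v]$.

\noindent
If in addition $\ga+\ka>1$, then in both cases $\si(y)\in\cac^{\beta_0}([0,T])$
with $\beta_0+\ga>1$, and $y$ solves \eqref{eq:main} on the whole of $[0,T]$ in
Young's sense.
\end{theorem}

\begin{proof}
\emph{Step 1: Construction and H\"older continuity.}
For $n\ge1$ consider the annulus $A_n=\{2^{-n}|a|\le|\xi|\le2^n|a|\}$. Multiplying
$\si$ by a smooth cutoff, we get a bounded Lipschitz function $\si_n$ equal to
$\si$ on $A_n$. Set $\tau_0=0$ and $y_0=a$. If $y$ is defined up to
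$\tau_{n-1}<T$, continue it by a solution of $dy=\si_n(y)\,dx$, given by (Y2),
until the first time $\tau_n$ at which it meets $\partial A_n$ (with $\tau_n=T$ if
this never happens). Then $y$ is a $\ga$-H\"older Young solution of
\eqref{eq:main} on $[0,\tau_n]$, without zeros. If $\tau_n=T$ for some $n$, we are
in case (A).

Otherwise $\tau_n$ increases to some $\tau\le T$, and $y$ is a solution away from
the origin on $[0,\tau)$. By Corollary \ref{cor:reg}(i) it is bounded and
$\ga$-H\"older there, so it has a limit at $\tau$. Boundedness forces
$|y_{\tau_n}|=2^{-n}|a|$ for large $n$, hence this limit is $0$. Setting $y=0$ on
$[\tau,T]$, we obtain a solution away from the origin on $[0,T]$, which is
$\ga$-H\"older by the same corollary.

\noindent\emph{Step 2: Proof of \eqref{eq:riemann}.}
Let $L=\|y\|_\ga+\|\si(y)\|_\infty\|x\|_\ga$ and $c_x=(2L)^{-1/\ga}$. For small
$\ep$ we have $v>s$. Since $y$ and $\si(y)$ vanish on $[\tau,T]$,
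\[
\delta y_{st}-S_\pi=\big(\delta y_{sv}-S_{\pi\cap[s,v]}\big)
+\big(\delta y_{v\tau}-\si(y_v)\,\delta x_{v\tau}\big).
\]
The second bracket has norm at most $L(\tau-v)^\ga=\ep/2$. The first one tends to
$0$ with the mesh of $\pi\cap[s,v]$, because $y$ is a Young solution on $[s,v]$.

\noindent\emph{Step 3: The case $\ga+\ka>1$.}
Corollary \ref{cor:reg}(ii) with $\eta=0$ gives $\si(y)\in\cac^{\beta_0}([0,T])$
and $\beta_0+\ga>1$. So the right hand side of \eqref{eq:main} is a Young
integral, and it is continuous in $t$. In case (B) it agrees with $y$ on
$[0,\tau)$, hence at $\tau$, and both are constant on $[\tau,T]$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 4.13]{LNT}. The hypotheses made
there imply ours by Remark \ref{rem:hyp}, and \eqref{eq:riemann} is the notion of
solution of \cite[Proposition 4.12]{LNT}. We have only added the value $\tau=T$ to
case (B), since a solution may first vanish exactly at time $T$.

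We did not use the lower bound $|\si^j(\xi)|\gtrsim|\xi|^\ka$, the
differentiability of $\si$, or the additional regularity and the roughness of $x$
\cite[Hypotheses 4.1, 4.5 and 4.9]{LNT}. Dropping the last two matters for a
further reason. In the arXiv version they ask that $x$ be $(\ga+\ep_1)$-H\"older
for some $\ep_1>0$ and $(\ga+\hat\ep)$-H\"older rough for arbitrarily small
$\hat\ep$. Taken literally, these requirements conflict once $\hat\ep<\ep_1$.
\end{remark}

\section{One-dimensional differential equations}\label{sec:one}

We show here that Corollary \ref{cor:reg} also handles the solution obtained in
\cite[Theorem 3.6]{LNT} by Lamperti's transform, which is allowed to leave the
origin. In this section $m=d=1$.

\subsection{Setting}
The following assumption is implied by \cite[Hypothesis 3.1]{LNT}.

\begin{hypothesis}\label{hyp:one}
The function $\si$ satisfies Hypothesis \ref{hyp:sigma}, it is positive on
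$\R\setminus\{0\}$, and $1/\si$ is integrable near $0$.
\end{hypothesis}

Since $\si(\xi)\le N|\xi|^\ka$, the map $\phi(\xi)=\int_0^\xi d\zeta/\si(\zeta)$ is
a homeomorphism of $\R$. Its inverse $F$ has derivative $f=\si\circ F$ off $0$. As
$f$ is continuous, $F$ is $C^1$ on $\R$. Furthermore $f\ge0$, $f(0)=0$, and $f$ is
locally Lipschitz on $\R\setminus\{0\}$.

As in \cite{LNT}, the integral is that of Z\"ahle \cite{Za}. Let
$1-\ga<\al<\ga$, and let $g$ be a continuous function such that
\[
[g]_\al:=\|g\|_\infty+\int_0^T\!\!\int_0^s\frac{|\delta g_{us}|}{(s-u)^{1+\al}}\,du\,ds<\infty.
\]
One sets $\int_0^tg\,dx=-\int_0^tD^\al_{0+}g_s\,D^{1-\al}_{t-}x^{t-}_s\,ds$, where
the real fractional derivatives are
\begin{align*}
D^\al_{0+}g_s&=\frac1{\Gamma(1-\al)}
\Big(\frac{g_s}{s^\al}+\al\int_0^s\frac{g_s-g_u}{(s-u)^{1+\al}}\,du\Big),\\
D^{1-\al}_{t-}x^{t-}_s&=\frac1{\Gamma(\al)}
\Big(\frac{x_s-x_t}{(t-s)^{1-\al}}+(1-\al)\int_s^t\frac{x_s-x_u}{(u-s)^{2-\al}}\,du\Big).
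\end{align*}
The second one is bounded, since $\al+\ga>1$. Consequently
\begin{equation}\label{eq:zahle}
\Big|\int_0^tg\,dx\Big|\lesssim[g]_\al,
\end{equation}
with a constant independent of $g$. For $g\in\cac^\ga$ this integral is Young's
\cite[Theorem 4.2.1]{Za}. We also recall the change of variable formula
\cite[Theorem 4.3.1]{Za}: if $\psi$ is Lipschitz on the interval $x([s,t])$, then
\begin{equation}\label{eq:chain}
\int_s^t\psi(x_u)\,dx_u=\int_{x_s}^{x_t}\psi(\xi)\,d\xi.
\end{equation}

\subsection{Existence of a solution}
Only the increments of $x$ enter \eqref{eq:main}, so we may normalize
$x_0=\phi(a)$, where $a\in\R$ is now arbitrary. We keep the approximation idea of
\cite{LNT}, but we truncate the integrand and leave the path $y$ unchanged.

\begin{theorem}\label{thm:one}
Assume Hypothesis \ref{hyp:one}. Let $x\in\cac^\ga([0,T])$ with $x_0=\phi(a)$, and
set $y=\phi^{-1}(x)$. Suppose that $|y|^{-\eta}\in L^1([0,T])$ for some $\eta\ge0$
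such that $\ga(1+\eta)+\ka>1$. Then $y$ solves \eqref{eq:main}, with Z\"ahle's
integral of any order $\al\in(1-\ga,\beta_\eta)$.
\end{theorem}

\begin{proof}
By \eqref{eq:chain} with $\psi=f$, the path $y=F(x)$ is a solution away from the
origin. Put $g=\si(y)=f(x)$. Corollary \ref{cor:reg}(ii) shows that
$\beta_\eta>1-\ga$ and $|\delta g_{us}|\lesssim|y_s|^{-\eta}(s-u)^{\beta_\eta}$.
Hence $[g]_\al<\infty$.

For $\ep>0$ the function $f\vee\ep$ is constant near $0$, so it is locally
Lipschitz on $\R$. By \eqref{eq:chain},
\[
\int_0^t(g_u\vee\ep)\,dx_u=\int_{x_0}^{x_t}\big(f(\xi)\vee\ep\big)\,d\xi.
\]
As $\ep\to0$, the right hand side tends to $F(x_t)-F(x_0)=y_t-a$. On the left, the
difference $(g\vee\ep)-g=(\ep-g)^+$ takes its values in $[0,\ep]$, and its
increments are dominated by those of $g$. Thus $[(\ep-g)^+]_\al\to0$ by dominated
convergence. By \eqref{eq:zahle}, the left hand side tends to $\int_0^tg\,dx$.
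\end{proof}

\begin{remark}
In \cite[Theorem 3.6]{LNT} one has $a=0$ and $\ga(1+\eta)+\ga\ka>1$, which is
stronger than our condition. When $\ga+\ka>1$ we may take $\eta=0$, and no
integrability assumption remains. An analogous fact for rough signals was observed
in \cite[Theorem 1.1]{CT}.
\end{remark}

\section{Application to fractional Brownian motion}\label{sec:fbm}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter
$H\in(1/2,1)$. Almost all its paths are $\ga$-H\"older for every $\ga<H$, so our
results apply path by path with $x=B$.

\begin{example}
Let $\si$ satisfy Hypothesis \ref{hyp:sigma} and let $a\ne0$. For any
$\ga\in(1/2,H)$, Theorem \ref{thm:main} almost surely provides a $\ga$-H\"older
solution on $[0,T]$, absorbed at the origin. If $H+\ka>1$, we can choose
$\ga>1-\ka$, and the equation then holds in Young's sense on $[0,T]$.
\end{example}

\begin{example}
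Take $m=d=1$, $a=0$ and $\si(\xi)=|\xi|^\ka$. Then $y=\phi^{-1}(B)$ satisfies
$|y_t|^{1-\ka}=(1-\ka)|B_t|$. Since $\mathbf E\int_0^T|B_t|^{-p}\,dt<\infty$ for
$0\le p<1$, we have $|y|^{-\eta}\in L^1([0,T])$ almost surely for each
$\eta\in[0,1-\ka)$. As $\ga(2-\ka)+\ka>1$ for $\ga>1/2$, Theorem \ref{thm:one}
applies with $\eta$ close to $1-\ka$. So $y$ is a nonzero solution for every
$\ka\in(0,1)$, which recovers the first example of \cite[Section 5]{LNT}.
\end{example}

\end{document}
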